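\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{OP}{Open Problem}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Brownian images and thermal capacity]{Brownian images and thermal capacity:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoshnevisan and Xiao stated two formulas for the essential supremum of the Hausdorff dimension of $W(E)\cap F$, where $W$ is Brownian motion in $\R^d$ and $E,F$ are compact. We give one short argument for both, based on averaging Frostman measures. The formula in terms of parabolic dimension is proved as stated. The formula in terms of thermal energy is false as stated, as we show by an example. We prove it, with the same energy, once the class of competing measures is corrected. We also obtain a geometric formula that is valid for all $d\ge1$.
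\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a standard Brownian motion in $\R^d$, $d\ge1$, and fix nonempty compact sets $E\subset(0,\infty)$ and $F\subset\R^d$. The Hausdorff dimension of $W(E)\cap F$ need not be almost surely constant. The two main theorems of Khoshnevisan and Xiao \cite{KX} concern its essential supremum
\[
D:=\bigl\|\dimh(W(E)\cap F)\bigr\|_{L^\infty(\P)} .
\]
Our purpose is to compute $D$ by elementary means. We agree that $\dimh\varnothing=0$ and $\sup\varnothing=0$.

The first formula involves the parabolic metric
\[
\varrho((s,y);(t,x)):=\max\bigl(|t-s|^{1/2},\|x-y\|\bigr)
\]
and the associated Hausdorff dimension $\dimh(\,\cdot\,;\varrho)$. It is Theorem 1.1 of \cite{KX}, with the convention about negative dimensions written out.

\begin{theorem}\label{th:par}
If $d\ge2$, then
\begin{equation}\label{eq:par}
D=\max\bigl\{0,\ \dimh(E\times F;\varrho)-d\bigr\}.
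\end{equation}
If $d=1$, then \eqref{eq:par} holds with ``$\le$'' in place of ``$=$''. For every $d\ge1$, if $\dimh(E\times F;\varrho)<d$, then $W(E)\cap F=\varnothing$ almost surely.
\end{theorem}

The second formula involves the thermal energy
\[
\cE_\gamma(\mu):=\iint\frac{\ee^{-\|x-y\|^2/(2|t-s|)}}{|t-s|^{d/2}\,\|x-y\|^\gamma}\,\mu(\dd s\,\dd y)\,\mu(\dd t\,\dd x).
\]
Let $\cP_d(E\times F)$ be the class of probability measures $\mu$ on $E\times F$ such that $\mu(\{t\}\times F)=0$ for every $t$. Theorem 1.3 of \cite{KX} asserts that, when $F$ has Lebesgue measure zero,
\begin{equation}\label{eq:printed}
D=\sup\Bigl\{\gamma>0:\ \inf_{\mu\in\cP_d(E\times F)}\cE_\gamma(\mu)<\infty\Bigr\}.
\end{equation}
This statement cannot be proved, because its left side can be $0$ while its right side is $\infty$.

\begin{proposition}\label{pr:counter}
For every $d\ge1$ there are compact sets $E\subset[1,2]$ and $F\subset\R^d$, with $F$ Lebesgue null, and a measure $\mu\in\cP_d(E\times F)$, such that $\cE_\gamma(\mu)<\infty$ for all $\gamma\ge0$ and yet $W(E)\cap F=\varnothing$ almost surely.
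\end{proposition}

The kernel of $\cE_\gamma$ is very small when $|t-s|\ll\|x-y\|^2$. The class $\cP_d$ excludes measures that live on a horizontal hyperplane, but it admits measures that are nearly horizontal. To exclude these as well, put
\[
\cJ_\gamma(\mu):=\iint\frac{\mu(\dd s\,\dd y)\,\mu(\dd t\,\dd x)}{\varrho((s,y);(t,x))^d\,\|x-y\|^\gamma},
\]
and let $\cP_*(E\times F)$ be the class of probability measures on $E\times F$ with $\cJ_0(\mu)<\infty$. Nonzero measures on $\R^d$ have infinite $d$-dimensional Riesz energy \cite[Theorem 8.7]{Mattila}, so $\cP_*\subset\cP_d$.

We need one more definition. For $z=(s,y)\in E\times F$ and $0<\delta\le r$, consider the cylinder
\[
R(z;r,\delta):=\bigl\{(t,x)\in E\times F:\ |t-s|<r^2,\ \|x-y\|<\delta\bigr\}.
\]
When $\delta=r$ this is a $\varrho$-ball. A probability measure $\mu$ on $E\times F$ is \emph{$\gamma$-admissible} if there is a finite $C$ such that
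\begin{equation}\label{eq:adm}
\mu(R(z;r,\delta))\le C\,r^d\,\delta^\gamma\qquad\text{for all $z\in E\times F$ and $0<\delta\le r$.}
\end{equation}

\begin{theorem}\label{th:main}
For every $d\ge1$, and with no assumption on the Lebesgue measure of $F$,
\begin{align}
D&=\sup\Bigl\{\gamma>0:\ \inf_{\mu\in\cP_*(E\times F)}\cE_\gamma(\mu)<\infty\Bigr\}\label{eq:energy}\\
&=\sup\bigl\{\gamma>0:\ E\times F\text{ carries a $\gamma$-admissible measure}\bigr\}.\label{eq:geom}
\end{align}
In particular, \eqref{eq:printed} is true with ``$\le$'' in place of ``$=$''.
\end{theorem}

Thus the only change to \eqref{eq:printed} is that $\cP_*$ replaces $\cP_d$.

The question of when $W(E)$ hits $F$ belongs to the theory of thermal capacity of Watson \cite{Watson}. Taylor and Watson \cite{TW} related it to parabolic Hausdorff measure, and the last assertion of Theorem \ref{th:par} goes back to them. The approach of \cite{KX} is to intersect $W(E)\cap F$ with the range of an independent additive stable process. It uses Fourier-analytic energy inequalities, potential estimates for that process and Cairoli's multiparameter maximal inequality. Theorem \ref{th:par} is obtained there by a second argument, from McKean's theorem on stable processes and Kaufman's uniform dimension theorem \cite{Kaufman}. The closest later work that we know is that of Lee and Xiao \cite{LX}, who carry the additive-stable method over to the Brownian sheet. Viens, Erraoui and Hakiki \cite{VEH} study such intersections for more general Gaussian processes.

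None of that machinery is needed here. The main step is the following observation. If $W(E)\cap F$ carries a $\gamma$-dimensional Frostman measure, lift that measure to the graph of $W$ and take its mean. The graph meets $R(z;r,\delta)$ with probability $O(r^d)$, and when it does, the cylinder receives mass at most $\delta^\gamma$. This is \eqref{eq:adm}.

The other ingredients are familiar. To avoid a measurable selection we form the mean by the Hahn--Banach theorem, as in Howroyd's proof of Frostman's lemma \cite{Howroyd}. The lower bound is Kahane's second-moment method \cite{Kahane}, with the Gaussian mollifier that \cite[Section 2]{KX} uses for sets $F$ of positive measure. The estimates in Lemma \ref{lem:hit} and \eqref{eq:heat} are standard and also appear in \cite[Section 5]{KX}.

We quote three facts about a compact metric space $A$ and a number $\gamma>0$; see \cite[Chapter 8]{Mattila} and \cite[Chapter 4]{MP}.
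\begin{itemize}
\item \emph{Frostman's lemma.} If $\dimh A>\gamma$, then $A$ carries a probability measure that gives mass at most $C\delta^\gamma$ to every ball of radius $\delta$, for all $\delta>0$.
\item \emph{The mass distribution principle.} If $A$ carries such a measure, then $\dimh A\ge\gamma$.
\item \emph{The energy method.} If $A$ carries a nonzero measure $\nu$ such that $\operatorname{dist}(x,y)^{-\gamma}$ is $\nu\otimes\nu$-integrable, then $\dimh A\ge\gamma$.
\end{itemize}

Throughout, $K:=E\times F$ and $a:=\min E>0$, and $L\ge1$ is a number larger than the $\varrho$-diameter of $K$. We write
\[
G:=\{(t,x)\in K:\ W(t)=x\},
\]
so that $W(E)\cap F$ is the projection of $G$ on $\R^d$. The letter $C$ denotes finite constants that do not depend on points or scales.

Section \ref{sec:counter} contains the counterexample and is not used afterwards. Theorem \ref{th:main} is proved in Section \ref{sec:main}, and Theorem \ref{th:par} is deduced from it in Section \ref{sec:par}.

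\section{Proof of Proposition \ref{pr:counter}}\label{sec:counter}

Let $e_1$ be a unit vector of $\R^d$. For $b\in\{0,1\}^{\mathbf N}$ set
\[
t(b):=1+\sum_{k\ge1}b_k64^{-k-1},\qquad x(b):=\sum_{k\ge1}b_k4^{-k}e_1 .
\]
Let $E$ and $F$ be the ranges of these two maps; $F$ is Lebesgue null. Let $\mu$ be the law of $(t(b),x(b))$ when the $b_k$ are independent fair bits. The map $t$ is injective, so $\mu\in\cP_d(K)$.

If $b$ and $b'$ first differ at the index $k$, then $0<|t(b)-t(b')|\le64^{-k}/63$ and $\|x(b)-x(b')\|\ge\frac23 4^{-k}$. Therefore
\begin{equation}\label{eq:flat}
0<u:=|t(b)-t(b')|\le\|x(b)-x(b')\|^3 .
\end{equation}
At this pair of points the kernel of $\cE_\gamma$ is at most $u^{-d/2-\gamma/3}\exp(-u^{-1/3}/2)$, which is a bounded function of $u>0$. The event $b=b'$ has probability zero. Hence $\cE_\gamma(\mu)<\infty$ for every $\gamma\ge0$.

On the other hand, fixing $2n$ digits in $E$ and $3n$ digits in $F$ covers $K$ by $32^n$ sets of $\varrho$-diameter at most $64^{-n}$. Thus $\dimh(K;\varrho)\le5/6<d$. By the last assertion of Theorem \ref{th:par}, $W(E)\cap F=\varnothing$ almost surely. \qed

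\begin{remark}
The right side of \eqref{eq:printed} is in fact infinite whenever $E$ and $F$ are both uncountable. Choose a continuous injection $x:\{0,1\}^{\mathbf N}\to F$. Let $g_k>0$ be the least distance between the images of two sequences that first differ at $k$. In a perfect subset of $E$, build a Cantor set whose pieces of generation $k-1$ have diameter at most $g_k^3$. Its coding map $t$ satisfies \eqref{eq:flat}, and the energy bound above applies.
\end{remark}

\begin{remark}
The example also contradicts Proposition 1.4 and Theorem 3.1 of \cite{KX}. The step that fails is Proposition 4.2 there, by which mollifying the kernel in space does not increase the energy. For our $\mu$, pairs with the same first $n$ digits have total mass $2^{-n}$. After convolution with a Gaussian of variance $16^{-n}$, the heat kernel is at least $c\,4^{nd}$ at such pairs, for some $c>0$. The mollified energies are therefore unbounded, although the original energy is finite. Since \cite{LX} uses the same capacity, the example applies as well to the case $N=1$ of Theorem 1.3 and Proposition 2.1 in the arXiv version of that paper.
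\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Three estimates}

Let $p_u(x):=(2\pi u)^{-d/2}\ee^{-\|x\|^2/(2u)}$ for $u>0$. The function $v\mapsto v^d\ee^{-v^2/2}$ is bounded on $\R_+$, so $p_u(x)\le C\min(u^{-d/2},\|x\|^{-d})$. Hence, for $s\ne t$ and $\epsilon\ge0$,
\begin{equation}\label{eq:heat}
p_{|t-s|+\epsilon}(x-y)\le C\,\varrho((s,y);(t,x))^{-d}.
\end{equation}

\begin{lemma}\label{lem:hit}
For all $z\in K$ and $r>0$, we have $\P\{G\cap R(z;r,r)\ne\varnothing\}\le Cr^d$.
\end{lemma}

\begin{proof}
We may assume that $r^2\le a/2$. Write $z=(s,y)$ and $s_0:=s-r^2\ge a/2$, and let
\[
M:=\sup_{0\le u\le2r^2}\|W(s_0+u)-W(s_0)\| .
\]
The event in question forces $\|W(s_0)-y\|\le r+M$. Now $W(s_0)$ is independent of $M$ and has density at most $(\pi a)^{-d/2}$. So the probability is at most $C\,\E[(r+M)^d]$, which is a finite constant times $r^d$ by Brownian scaling.
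\end{proof}

\begin{lemma}\label{lem:sum}
If $\mu$ is $\gamma$-admissible and $0\le\beta<\gamma$, then $\cJ_\beta(\mu)<\infty$. Consequently $\mu\in\cP_*(K)$ and $\cE_\beta(\mu)<\infty$.
\end{lemma}

\begin{proof}
Fix $z=(s,y)\in K$ and put $r_k:=L2^{-k}$. Taking $r=L$ and $\delta\downarrow0$ in \eqref{eq:adm} shows that $\mu(E\times\{y\})=0$. For any other point $(t,x)$ of $K$ there are integers $0\le k\le n$ with
\[
r_{k+1}\le\varrho(z;(t,x))<r_k,\qquad r_{n+1}\le\|x-y\|<r_n ,
\]
and then $(t,x)\in R(z;r_k,r_n)$. Therefore
\[
\int\frac{\mu(\dd t\,\dd x)}{\varrho(z;(t,x))^d\|x-y\|^\beta}
\le C\sum_{n\ge0}\sum_{k=0}^n\frac{r_k^d\,r_n^\gamma}{r_{k+1}^d\,r_{n+1}^\beta}
\le C\sum_{n\ge0}(n+1)2^{-n(\gamma-\beta)}<\infty,
\]
uniformly in $z$. Integrate over $z$. The last assertion follows from the case $\beta=0$ and \eqref{eq:heat}.
\end{proof}

\subsection{First part of the proof: the upper bound}

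\begin{proposition}\label{pr:upper}
If $\gamma>0$ and $\P\{\dimh(W(E)\cap F)>\gamma\}>0$, then $K$ carries a $\gamma$-admissible measure.
\end{proposition}

\begin{proof}
For a continuous path $w:[0,\max E]\to\R^d$, let $\cM_w$ be the set of Borel measures $\nu$ on $K$ that are carried by $\{(t,x):w(t)=x\}$, have total mass at most $1$, and satisfy
\begin{equation}\label{eq:tube}
\nu\{(t,x):\ \|x-y\|<\delta\}\le\delta^\gamma\qquad\text{for all $y\in\R^d$ and $\delta>0$.}
\end{equation}
This set contains the zero measure. If $\dimh(w(E)\cap F)>\gamma$, it also contains a nonzero measure. To see this, take a small multiple of a Frostman measure on $w(E)\cap F$ and push it forward by $x\mapsto(\tau(x),x)$, where $\tau(x):=\min\{t\in E:w(t)=x\}$. The function $\tau$ is lower semicontinuous, hence Borel.

For $f\in C(K)$ define
\[
S_f(w):=\sup_{\nu\in\cM_w}\int f\,\dd\nu,\qquad\Phi(f):=\E\,S_f(W).
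\]
We have $0\le S_f\le\max|f|$. Also $S_f$ is upper semicontinuous, and so measurable. Indeed, if $w_n\to w$ uniformly and $\nu_n\in\cM_{w_n}$, then a subsequence of $(\nu_n)$ converges weakly. Its limit lies in $\cM_w$, because $\int\|w(t)-x\|\,\dd\nu_n\to0$ and the sets in \eqref{eq:tube} are open.

The functional $\Phi$ is nonnegative and sublinear, and it vanishes on nonpositive functions. By hypothesis $\Phi(1)>0$. The Hahn--Banach theorem extends $c\mapsto c\,\Phi(1)$ from the constants to a linear functional $\Lambda\le\Phi$ on $C(K)$. If $f\ge0$, then $\Lambda(-f)\le\Phi(-f)=0$. So $\Lambda$ is positive, and it is integration against a measure $\mu$ on $K$ of total mass $\Phi(1)$.

Now let $R=R(z;r,\delta)$ with $\delta\le r$, and let $f\in C(K)$ satisfy $0\le f\le\mathbf 1_R$. By \eqref{eq:tube}, $S_f(W)\le\delta^\gamma$. Moreover $S_f(W)=0$ unless $G$ meets $R$, and $R\subset R(z;r,r)$. Lemma \ref{lem:hit} gives
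\[
\int f\,\dd\mu\le\Phi(f)\le Cr^d\delta^\gamma .
\]
Since $R$ is open in $K$, the supremum of the left side over such $f$ is $\mu(R)$. Hence $\mu/\Phi(1)$ is $\gamma$-admissible.
\end{proof}

\subsection{Second part of the proof: the lower bound}

\begin{proposition}\label{pr:lower}
If $\beta>0$, $\mu\in\cP_*(K)$ and $\cE_\beta(\mu)<\infty$, then $\P\{\dimh(W(E)\cap F)\ge\beta\}>0$.
\end{proposition}

\begin{proof}
For $0<\epsilon\le1$ consider the random measure
\[
\nu_\epsilon(\dd t\,\dd x):=p_\epsilon(x-W(t))\,\mu(\dd t\,\dd x).
\]
By compactness, $\E\,\nu_\epsilon(K)=\int p_{t+\epsilon}(x)\,\dd\mu\ge c$ for some $c>0$ that does not depend on $\epsilon$. For $a\le s\le t$, the Markov and semigroup properties give
\begin{equation}\label{eq:two}
\begin{split}
\E\bigl[p_\epsilon(y-W(s))\,p_\epsilon(x-W(t))\bigr]
&=\int p_s(v)\,p_\epsilon(y-v)\,p_{t-s+\epsilon}(x-v)\,\dd v\\
&\le(2\pi a)^{-d/2}\,p_{t-s+2\epsilon}(x-y).
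\end{split}
\end{equation}
For integers $m\ge1$ and measures $\nu$ on $K$, put
\[
\kappa_m(x):=\min(m,\|x\|^{-\beta}),\qquad
I_m(\nu):=\iint\kappa_m(x-y)\,\nu(\dd s\,\dd y)\,\nu(\dd t\,\dd x).
\]
By \eqref{eq:two},
\begin{equation}\label{eq:Im}
\E\,I_m(\nu_\epsilon)\le(2\pi a)^{-d/2}\iint\kappa_m(x-y)\,p_{|t-s|+2\epsilon}(x-y)\,\mu(\dd s\,\dd y)\,\mu(\dd t\,\dd x).
\end{equation}
Here we use $\mu\in\cP_*$. The set $\{s=t\}$ is $\mu\otimes\mu$-null, and by \eqref{eq:heat} the integrand is dominated by the integrable function $Cm\varrho^{-d}$. So for fixed $m$, the double integral tends as $\epsilon\downarrow0$ to a limit that is at most $\cE_\beta(\mu)$. With $A:=1+(2\pi a)^{-d/2}\cE_\beta(\mu)$, we can therefore choose $\epsilon_m\le1/m$ such that $\sigma_m:=\nu_{\epsilon_m}$ satisfies
\begin{equation}\label{eq:A}
\E\,I_m(\sigma_m)\le A\qquad\text{for all $m\ge1$.}
\end{equation}

Since $\kappa_m\ge L^{-\beta}$ on $F-F$, we have $\sigma_m(K)^2\le L^\beta I_m(\sigma_m)$. The Paley--Zygmund inequality yields
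\[
\P\{\sigma_m(K)\ge c/2\}\ge\frac{c^2}{4L^\beta A}=:2q .
\]
By Markov's inequality, each of the events
\[
\Omega_m:=\{\sigma_m(K)\ge c/2,\ I_m(\sigma_m)\le A/q\}
\]
then has probability at least $q$. Hence, with probability at least $q$, infinitely many of them occur.

Fix such an outcome. Along the indices $m$ for which $\Omega_m$ occurs, the masses $\sigma_m(K)$ are bounded. So a subsequence converges weakly to a measure $\sigma$ with $\sigma(K)\ge c/2$. Since $\|v\|^{d+1}p_\epsilon(v)\le C\epsilon^{1/2}$,
\[
\int\|x-W(t)\|^{d+1}\,\sigma_m(\dd t\,\dd x)\le C\epsilon_m^{1/2}\to0,
\]
and thus $\sigma$ is carried by $G$. Each $\kappa_j$ is continuous, and $\kappa_j\le\kappa_m$ for $m\ge j$. It follows that $I_j(\sigma)\le A/q$ for every $j$. Let $j\uparrow\infty$. The projection of $\sigma$ on $\R^d$ is then a nonzero measure on $W(E)\cap F$ with finite $\beta$-dimensional Riesz energy, and the energy method applies.
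\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Delta$ and $\Theta$ be the suprema in \eqref{eq:energy} and \eqref{eq:geom}, respectively. Proposition \ref{pr:upper} gives $D\le\Theta$, Lemma \ref{lem:sum} gives $\Theta\le\Delta$, and Proposition \ref{pr:lower} gives $\Delta\le D$. The last assertion holds because $\cP_*\subset\cP_d$.
\end{proof}

\begin{remark}
One may repair \eqref{eq:printed} by changing the energy instead of the class of measures. The formula holds, with the infimum over $\cP_d(K)$ or over all probability measures on $K$, if $\cE_\gamma(\mu)$ is replaced by $\cJ_\gamma(\mu)$ or by
\[
\liminf_{\epsilon\downarrow0}\iint\frac{p_{|t-s|+\epsilon}(x-y)}{\|x-y\|^\gamma}\,\mu(\dd s\,\dd y)\,\mu(\dd t\,\dd x).
\]
Indeed, this quantity is at most $C\cJ_\gamma(\mu)$, so Proposition \ref{pr:upper} and Lemma \ref{lem:sum} give the upper bound for $D$. Its finiteness suffices to pass from \eqref{eq:Im} to a bound of the form \eqref{eq:A}, which gives the lower bound.
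\end{remark}

\section{Proof of Theorem \ref{th:par}}\label{sec:par}

Write $h:=\dimh(K;\varrho)$. Taking $\delta=r$ in \eqref{eq:adm}, we see that a $\gamma$-admissible measure gives mass at most $Cr^{d+\gamma}$ to $\varrho$-balls of radius $r$. If such a measure exists, then $h\ge d+\gamma$ by the mass distribution principle. So \eqref{eq:geom} implies $D\le\max\{0,h-d\}$ for every $d\ge1$.

Now let $d\ge2$ and $0<\gamma<h-d$. Frostman's lemma in $(K,\varrho)$ provides a probability measure $\mu$ that gives mass at most $C\delta^{d+\gamma}$ to every set of $\varrho$-diameter at most $2\delta$. Cutting the time axis into intervals of length $\delta^2$ splits $R(z;r,\delta)$ into at most $3(r/\delta)^2$ such sets. Since $r/\delta\ge1$ and $d\ge2$,
\begin{equation}\label{eq:cut}
\mu(R(z;r,\delta))\le C(r/\delta)^2\delta^{d+\gamma}\le C(r/\delta)^d\delta^{d+\gamma}=Cr^d\delta^\gamma .
\end{equation}
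Thus $\mu$ is $\gamma$-admissible, and $D\ge\gamma$ by \eqref{eq:geom}. This proves \eqref{eq:par}.

Finally, suppose that $h<d$. For each $\eta>0$ we can cover $K$ by balls $R(z_j;r_j,r_j)$ with $\sum_jr_j^d<\eta$. Lemma \ref{lem:hit} gives $\P\{G\ne\varnothing\}\le C\eta$. Hence $W(E)\cap F$ is almost surely empty. \qed

\begin{remark}
The hypothesis $d\ge2$ enters only through the middle inequality of \eqref{eq:cut}. When $d=1$, a bound on parabolic balls no longer implies \eqref{eq:adm} for long, thin cylinders. For instance, if $E=[1,2]$ and $F=\{0\}$, then $h-d=1$, but no measure is $\gamma$-admissible for any $\gamma>0$. Problem P2 of \cite{KX} asks for a geometric description of the one-dimensional answer; see also \cite[Section 1]{LX}. Formula \eqref{eq:geom} provides one, since it refers neither to Brownian motion nor to the heat kernel.
\end{remark}

Our argument determines dimensions. It does not repair the exact hitting criteria in Proposition 1.4 and Theorem 3.1 of \cite{KX}, which suggests the following question.

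\begin{OP}
Do those criteria, and \eqref{eq:printed}, become correct if $\cP_d$ is replaced by the class of probability measures that charge no semipolar set of space--time Brownian motion?
\end{OP}

\end{document}
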